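\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Finite semigroups are globally determined \\ modulo the radical}
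\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP(S)$ be the semigroup of non-empty subsets of a semigroup $S$ under setwise multiplication. It was recently found that a finite semigroup $S$ need not be determined by $\PP(S)$. We prove that it is always determined modulo its Rhodes radical. More precisely, if $H$ and $K$ are arbitrary finite semigroups, then every isomorphism $\PP(H) \to \PP(K)$ sends each singleton into a single radical class and thereby induces an isomorphism $H/\rad \to K/\rad$. In particular, the power semigroup determines the Krohn--Rhodes complexity and the irreducible complex representations.

The theorem extends to a large class of infinite semigroups, including all reductive ones. It rests on a parity argument which also shows that, for reductive semigroups, isomorphisms of large or finitary power semigroups send regular singletons to singletons. Lastly, we construct two non-isomorphic finite semigroups with a right identity and isomorphic power semigroups, so the recent theorem of Damele and Loi on monoids has no one-sided analogue.
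\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a semigroup $S$ (see Section~\ref{sec:prelim} for notation and terminology), the rule
\[
XY := \{xy : x \in X,\ y \in Y\}
\]
turns the family $\PP(S)$ of non-empty subsets of $S$ into a semigroup, the \evid{large power semigroup} of $S$. Its finite members form the \evid{finitary power semigroup} $\PP_\fin(S)$. The singletons are a copy of $S$ inside both, but an abstract isomorphism has no obvious reason to respect them. This is the source of two classical questions, the first due to Tamura and Shafer \cite{TS} and the second to Kobayashi \cite{Kob}.

\begin{problem}\label{prob:TS}
Which classes $\mathcal O$ of semigroups are \evid{globally determined}, in the sense that $\PP(H) \cong \PP(K)$ implies $H \cong K$ for $H, K \in \mathcal O$?
\end{problem}

\begin{problem}\label{prob:Kob}
Which classes $\mathcal O$ are \evid{strongly globally determined}, in the sense that all isomorphisms $\PP(H) \to \PP(K)$ with $H, K \in \mathcal O$ send singletons to singletons?
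\end{problem}

Semilattices \cite{Kob} and Clifford semigroups \cite{GZ} are strongly globally determined. Liu and Tringali \cite{LT} extended this to inverse semigroups, and Li, Tringali, and Wang \cite{LTW-canc} proved it for cancellative semigroups; both papers also treat $\PP_\fin$. The weaker property holds for finite regular semigroups \cite{Yam} and, under the Generalized Continuum Hypothesis, for completely $0$-simple \cite{Tam86} and completely regular semigroups \cite{YZ}. Damele and Loi \cite{DL} have recently established it for all monoids.

Infinite counterexamples go back to Mogiljanskaja \cite{Mog}, and the central case of Problem~\ref{prob:TS} has long been that of finite semigroups. Tamura announced a positive answer in \cite{Tam87}, but no complete proof appeared, and Li, Tringali, and Wang \cite{LTW-fin} have now refuted the statement with a pair of $3$-nilpotent semigroups. It is natural to ask how much of it survives.

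\begin{problem}\label{prob:main}
What does $\PP(S)$ determine about an arbitrary finite semigroup $S$?
\end{problem}

Our answer involves the \evid{Rhodes radical}, the congruence that identifies two elements of a finite semigroup when no irreducible complex representation separates them \cite{Rho, AMSV}. We prove that \emph{Problems~\ref{prob:TS} and \ref{prob:Kob} both have a positive answer for all finite semigroups modulo the radical}: every isomorphism $\Phi \colon \PP(H) \to \PP(K)$ sends each singleton into one radical class, and the resulting map $H/\rad \to K/\rad$ is an isomorphism (Theorem~\ref{thm:radical}). This isomorphism lifts to a bijection $H \to K$ which, up to a much finer congruence, respects every product whose value lies in the subsemigroup generated by the regular elements (Theorem~\ref{thm:finite}). It follows that $H$ and $K$ have the same Krohn--Rhodes complexity, and that a finite semigroup with a faithful completely reducible complex representation is determined by its power semigroup among all semigroups (Corollaries~\ref{cor:invariants} and \ref{cor:separated}).

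Finiteness enters Theorem~\ref{thm:radical} only through a mild condition on idempotents, which also holds in every reductive semigroup. So the class of all semigroups with trivial radical, of any cardinality, is strongly globally determined (Corollary~\ref{cor:semisimple}). The same is true, for both $\PP$ and $\PP_\fin$, of the reductive semigroups generated by their regular elements (Corollary~\ref{cor:regular}). The latter result contains the theorems of \cite{LT} quoted above.

Combining our method with the theorem of Damele and Loi, we also find that the power semigroup of a finite semigroup $S$ determines its local submonoids $eSe$ (Corollary~\ref{cor:local}). In contrast, it does not determine the one-sided ideals $Se$: there are two non-isomorphic semigroups of order $100$, each with a right identity, whose power semigroups are isomorphic (Theorem~\ref{thm:counter}).

The idea of counting the solutions of equations in a power semigroup has been used by Tringali and his coauthors \cite{LiT, LTW-canc} and in \cite{DL}, and the localizers of \cite{LT} exploit equations with a unique solution. Here we show that the number of solutions of a system of such equations is monotone under inclusion (Section~\ref{sec:fibres}). We then attach to each idempotent a system with an \emph{odd} number of solutions, and it is this parity that forces rigidity. The passage from idempotents to regular elements follows \cite{LT}, and our counterexample builds on the multiplication table of \cite{LTW-fin}.

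\section{Preliminaries}\label{sec:prelim}

We follow Howie \cite{Ho} for general semigroup theory. All semigroups are non-empty. We write $\EE(S)$ for the set of idempotents of a semigroup $S$, and $S^1$ for $S$ with an identity adjoined. An element $r$ is \evid{regular} if $r \in rSr$; it then has an \evid{inverse}, that is, an element $s$ with $rsr = r$ and $srs = s$. Braces around singletons are often omitted in products. For any set $A$, we let $\PP(A)$ be the family of its non-empty subsets, and $\phi[A]$ its image under a map $\phi$. In a statement involving $\PP_*$, this symbol stands either for $\PP$ throughout or for $\PP_\fin$ throughout.

\begin{definition}
Two elements $x, y$ of a semigroup $S$ are \evid{twins}, written $x \approx y$, if $uxv = uyv$ for all $u, v \in S$. We say that $S$ is \evid{reductive} if $\approx$ is equality, and \evid{almost reductive} if each idempotent of $S$ has finitely many twins.
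\end{definition}

The relation $\approx$ is a congruence, and it is trivial exactly when $S$ is both left and right reductive in the usual sense. Monoids, cancellative semigroups, and inverse semigroups are reductive. Every finite semigroup is almost reductive.

We also apply $\approx$ to the semigroup $\PP_*(S)$, where it is preserved by isomorphisms. Since setwise multiplication distributes over unions, $X \approx Y$ in $\PP_*(S)$ if and only if $uXv = uYv$ for all $u, v \in S$. In particular,
\begin{equation}\label{eq:twin-set}
X \approx \{y\} \quad\Longleftrightarrow\quad x \approx y \text{ for every } x \in X.
\end{equation}

\begin{definition}\label{def:radical}
The \evid{radical} of a semigroup $S$ is the congruence $\rad$ that relates $x$ and $y$ when
\[
eaxbe = e \quad\Longleftrightarrow\quad eaybe = e, \qquad \text{for all } e \in \EE(S) \text{ and } a, b \in S.
\]
We call $S$ \evid{semisimple} if its radical is trivial.
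\end{definition}

Twins lie in the same radical class, so semisimple semigroups are reductive.

\begin{remark}\label{rem:rhodes}
For finite $S$, this is the Rhodes radical. The latter is usually defined by requiring that, for every regular $\mathcal J$-class $J$ and all $a, b \in J$, we have $axb = ayb$ as soon as one of these products is in $J$; see \cite{AMSV} or \cite[Chapter~4]{RS}. That condition implies ours, because $eaxbe = e$ puts $ea$ and $be$ in the $\mathcal J$-class of $e$. Conversely, assume ours, and let $a$, $b$, and $r := axb$ lie in a regular $\mathcal J$-class. Take an inverse $s$ of $r$ and put $e := rs$. By finiteness, $a \mathrel{\mathcal R} r \mathrel{\mathcal L} b$, so $ea = a$ and $bsr = b$. From $eax(bs)e = e$ we get $aybs = e$, and hence $ayb = er = r$.

We recall two standard facts about finite $S$. Two elements are in the same radical class if and only if they agree in every irreducible complex representation \cite{Rho, AMSV}. Moreover, the map $S \to S/\rad$ is injective on subgroups, so it preserves Krohn--Rhodes complexity by the Fundamental Lemma of Complexity \cite[Chapter~4]{RS}.
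\end{remark}

We will use the following part of the main theorem of \cite{DL}, but only for the infinite case of Lemma~\ref{lem:unit} and for Corollary~\ref{cor:local}.

\begin{theorem}[Damele and Loi]\label{thm:DL}
If $M$ and $N$ are monoids and $\Psi \colon \PP(M) \to \PP(N)$ is an isomorphism, then there is an isomorphism $g \colon M \to N$ such that $\Psi(L) = g[L]$ for every submonoid $L$ of $M$ containing $1_M$.
\end{theorem}

\section{Fibres}\label{sec:fibres}

This section introduces our main tool and applies it to idempotents.

\begin{definition}
Let $S$ be a semigroup and $\Gamma$ be a set of pairs of elements of $\PP_*(S)$. The \evid{$\Gamma$-fibre} of a set $X \in \PP_*(S)$ is
\[
\Fib_\Gamma(X) := \{Y \in \PP_*(S) : AYB = AXB \text{ for all } (A, B) \in \Gamma\}.
\]
\end{definition}

The $\Gamma$-fibres partition $\PP_*(S)$ and are defined by multiplication alone. Thus an isomorphism $\Phi \colon \PP_*(H) \to \PP_*(K)$ maps $\Fib_\Gamma(X)$ onto $\Fib_{\Gamma'}(\Phi(X))$, where $\Gamma' := \{(\Phi(A), \Phi(B)) : (A, B) \in \Gamma\}$. Their sizes nevertheless carry information about inclusion.

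\begin{proposition}\label{prop:monotone}
If $V, W \in \PP_*(S)$ and $V \subseteq W$, then $|\Fib_\Gamma(V)| \le |\Fib_\Gamma(W)|$.
\end{proposition}

\begin{proof}
Let $C \subseteq S$ be the union of the members of $\Fib_\Gamma(V)$. Then $ACB = AVB$ for all $(A, B) \in \Gamma$. Given $Y \in \Fib_\Gamma(V)$, the set $Y^+ := Y \cup (W \setminus C)$ belongs to $\PP_*(S)$, and
\[
AY^+B = ACB \cup A(W \setminus C)B = ACB \cup AWB = AVB \cup AWB = AWB.
\]
So $Y^+ \in \Fib_\Gamma(W)$. The map $Y \mapsto Y^+$ is injective, since $Y = Y^+ \cap C$.
\end{proof}

Next we construct a system for which a given idempotent has a fibre of odd size, smaller than those of its competitors.

\begin{lemma}\label{lem:small-fibre}
Let $e$ be an idempotent of a semigroup $S$ whose set $T$ of twins is finite, and put
\[
\Gamma := \bigl\{(\{u, ue\}, \{v, ev\}) : u, v \in S\bigr\}.
\]
Then $\Fib_\Gamma(\{e\}) = \PP(T)$. Moreover, if $X \in \PP_*(S)$ satisfies $eXe = \{e\}$ and $|\Fib_\Gamma(X)| < 2^{|T|}$, then $X \subseteq T$.
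\end{lemma}

\begin{proof}
For $y \in T$ and $u, v \in S$, we have
\begin{equation}\label{eq:uev}
\{u, ue\}\, y\, \{v, ev\} = \{u, ue\}\, e\, \{v, ev\} = \{uev\}.
\end{equation}
Hence $\PP(T) \subseteq \Fib_\Gamma(\{e\})$. Conversely, each $Y \in \Fib_\Gamma(\{e\})$ satisfies $uYv = \{uev\}$ for all $u, v \in S$, and so $Y \subseteq T$.

Now suppose that $eXe = \{e\}$ and that $X_0 := X \setminus T$ is non-empty. Then $\{u, ue\} X_0 \{v, ev\}$ contains $(ue)X_0(ev) = \{uev\}$. By Eq.~\eqref{eq:uev}, adding elements of $T$ to $X_0$ does not change this product. Therefore the $2^{|T|}$ sets $X_0 \cup Z$ with $Z \subseteq T$ lie in a single fibre, and $X$ is one of them.
\end{proof}

We can now prove the result on which our positive theorems depend. No assumption is made on $K$.

\begin{theorem}\label{thm:idempotent}
Let $H$ and $K$ be semigroups, $\Phi \colon \PP_*(H) \to \PP_*(K)$ be an isomorphism, and $e$ be an idempotent of $H$ with finitely many twins. Then every $t \in \Phi(\{e\})$ is an idempotent with $\{t\} \approx \Phi(\{e\})$. If $e$ has no twin but itself, then $\Phi(\{e\})$ is a singleton.
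\end{theorem}

\begin{proof}
Let $T$ and $\Gamma$ be as in Lemma~\ref{lem:small-fibre}, and let $\Gamma'$ be the image of $\Gamma$ under $\Phi$. Put $E := \Phi(\{e\})$, so that $E^2 = E$, and
\[
\mathcal F := \Fib_{\Gamma'}(E) = \Phi[\PP(T)].
\]
The cardinality of $\mathcal F$ is the odd number $2^{|T|} - 1$. By Eq.~\eqref{eq:twin-set}, every $W \in \mathcal F$ is a twin of $E$, and in particular $EWE = E$. We claim that
\begin{equation}\label{eq:down}
\emptyset \ne V \subseteq W \in \mathcal F \ \text{ and } \ EVE = E \quad\Longrightarrow\quad V \in \mathcal F.
\end{equation}
Indeed, $X := \Phi^{-1}(V)$ satisfies $eXe = \{e\}$, and Proposition~\ref{prop:monotone}, applied in $K$, gives
\[
|\Fib_\Gamma(X)| = |\Fib_{\Gamma'}(V)| \le |\Fib_{\Gamma'}(W)| = 2^{|T|} - 1.
\]
Thus $X \subseteq T$ by Lemma~\ref{lem:small-fibre}, which proves the claim.

We show next that $EtE = E$ for every $t \in E$. If this fails for some $t$, pick $x \in E \setminus EtE$ and put $z := xt \in E$. Then $EzE \subseteq EtE$, so that $x \notin EzE$; moreover, $EzE \subseteq ExE$. Let $W \in \mathcal F$. Since $x \in E = EWE$, we have $x \in EwE$ for some $w \in W$. Necessarily $w \ne z$, and
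\[
EzE \subseteq ExE \subseteq EwE.
\]
It follows that $W \setminus \{z\}$ is non-empty and $E(W \setminus \{z\})E = E$. Hence $W \setminus \{z\} \in \mathcal F$ by Eq.~\eqref{eq:down}. Also $W \cup \{z\} \in \mathcal F$, because $AzB \subseteq AEB = AWB$ for all $(A, B) \in \Gamma'$. Consequently, taking the symmetric difference with $\{z\}$ is an involution of $\mathcal F$ without fixed points. This is impossible, as $|\mathcal F|$ is odd.

Now let $t \in E$. By the last paragraph and Eq.~\eqref{eq:down} with $W = E$, we have $\{t\} \in \mathcal F$, and so $\{t\} \approx E$. In particular, any two elements of $E$ are twins. Writing $t = acb$ with $a, b, c \in E$, we obtain $t^2 = a(cbac)b = acb = t$. Finally, if $T = \{e\}$, then $\mathcal F = \{E\}$, and hence $E = \{t\}$.
\end{proof}

\section{Kobayashi's problem for regular elements}\label{sec:regular}

We draw two consequences from Theorem~\ref{thm:idempotent}, one for regular elements and one for local submonoids. Both hold for large and finitary power semigroups alike.

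\begin{theorem}\label{thm:regular}
Let $H$ be an almost reductive semigroup, $K$ be any semigroup, and $\Phi \colon \PP_*(H) \to \PP_*(K)$ be an isomorphism. If $r \in H$ is a product of one or more regular elements, then $\Phi(\{r\}) \approx \{r'\}$ for some $r' \in K$. If $H$ is reductive, then $\Phi(\{r\})$ is a singleton.
\end{theorem}

\begin{proof}
As $\approx$ is a congruence, we may assume that $r$ is regular. Let $s$ be an inverse of $r$, and denote by $A$, $B$, $E$, and $G$ the images of $\{r\}$, $\{s\}$, $\{rs\}$, and $\{sr\}$. Pick $t \in E$ and $w \in G$. By Theorem~\ref{thm:idempotent}, these are idempotents with $\{t\} \approx E$ and $\{w\} \approx G$. Put $A_0 := tAw$ and $B_0 := wBt$. Then $A_0 \approx EAG = A$, and
\[
A_0B_0 = (tA)w(Bt) = (tA)G(Bt) = tEt = \{t\}.
\]
Likewise, $B_0A_0 = \{w\}$. As in \cite{LT}, it follows that $A_0$ is a singleton: for $x, x' \in A_0$ and $y \in B_0$,
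\[
x = xw = x(yx') = (xy)x' = tx' = x'.
\]
If $H$ is reductive, then $E = \{t\}$ and $G = \{w\}$, so that $A = A_0$.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $H$ be a reductive semigroup generated by its regular elements, and $K$ be any semigroup. Every isomorphism $\PP_*(H) \to \PP_*(K)$ sends singletons to singletons. If $K$ is also reductive and generated by its regular elements, then the induced map $H \to K$ is an isomorphism.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:regular} to the isomorphism and, for the second assertion, to its inverse.
\end{proof}

Regularity cannot simply be omitted from Theorem~\ref{thm:regular}: even for finite monoids, a non-regular singleton may be sent to a larger set \cite{DL}.

\begin{proposition}\label{prop:local}
Let $H$, $K$, and $\Phi$ be as in Theorem~\ref{thm:regular}, and fix $e \in \EE(H)$ and $t \in \Phi(\{e\})$. Then $X \mapsto t\Phi(X)t$ is an isomorphism $\PP_*(eHe) \to \PP_*(tKt)$. Moreover,
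\begin{equation}\label{eq:test}
eXe = \{e\} \quad\Longleftrightarrow\quad t\Phi(X)t = \{t\}, \qquad \text{for all } X \in \PP_*(H).
\end{equation}
\end{proposition}

\begin{proof}
Put $E := \Phi(\{e\})$. By Theorem~\ref{thm:idempotent}, $t$ is an idempotent and $\{t\} \approx E$; hence $EtE = E$ and $tEt = \{t\}$. The map $\Phi$ sends $\PP_*(eHe) = e\PP_*(H)e$ onto $E\PP_*(K)E$. The two identities just noted show that $Y \mapsto tYt$ is a bijection from $E\PP_*(K)E$ onto $t\PP_*(K)t = \PP_*(tKt)$, with inverse $Z \mapsto EZE$. It is a homomorphism, since $YtY' = YEY' = YY'$ for $Y, Y' \in E\PP_*(K)E$.

For any $X \in \PP_*(H)$, the resulting isomorphism sends $eXe$ to $tE\Phi(X)Et = t\Phi(X)t$, and it sends $\{e\}$ to $\{t\}$. This proves Eq.~\eqref{eq:test}.
\end{proof}

\begin{corollary}\label{cor:local}
If $H$ and $K$ are almost reductive and $\PP(H) \cong \PP(K)$, then every local submonoid $eHe$ of $H$ is isomorphic to a local submonoid $tKt$ of $K$, and conversely.
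\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:local} with Theorem~\ref{thm:DL}.
\end{proof}

\section{Kobayashi's problem modulo the radical: the general case}\label{sec:radical}

We now turn to arbitrary singletons, for which we need a lemma on monoids.

\begin{lemma}\label{lem:unit}
Let $M$ and $N$ be monoids, $\Psi \colon \PP(M) \to \PP(N)$ be an isomorphism, and $m \in M$. If $1_N \in \Psi(\{m\})$, then $\Psi(\{m\}) = \{1_N\}$.
\end{lemma}

\begin{proof}
Put $W := \Psi(\{m\})$, so that $W \subseteq W^2 \subseteq \cdots$. If $M$ is finite, then some power $m^n$ is idempotent. Monoids being reductive, Theorem~\ref{thm:idempotent} shows that $W^n$ is a singleton, and hence so is $W$.

In general, $L := \bigcup_{n \ge 1} W^n$ is a submonoid of $N$ containing $1_N$, and $WL = LW = L$. By Theorem~\ref{thm:DL}, the set $L_0 := \Psi^{-1}(L)$ contains $1_M$. Since $mL_0 = L_0m = L_0$, the element $m$ is a unit. So there is a set $W' \in \PP(N)$ with $WW' = \{1_N\}$. From $1_N \in W$ we get $W' = \{1_N\}$, and then $W = \{1_N\}$.
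\end{proof}

To compare the two radicals, we extend them to the power semigroups. Given $X, Y \in \PP(S)$, write $X \equiv Y$ if
\begin{equation}\label{eq:equiv}
eAXBe = \{e\} \quad\Longleftrightarrow\quad eAYBe = \{e\}, \qquad \text{for all } e \in \EE(S) \text{ and } A, B \in \PP(S).
\end{equation}
This is a congruence on $\PP(S)$, and it suffices to check the condition when $A$ and $B$ are singletons. In particular, $\{x\} \equiv \{y\}$ if and only if $x$ and $y$ are in the same radical class. Thus $S/\rad$ is naturally isomorphic to the subsemigroup of $\PP(S)/{\equiv}$ formed by the classes that contain a singleton.

\begin{theorem}\label{thm:radical}
Let $H$ and $K$ be almost reductive semigroups (for instance, arbitrary finite semigroups), and let $\Phi \colon \PP(H) \to \PP(K)$ be an isomorphism. For every $x \in H$, the set $\Phi(\{x\})$ is contained in a single radical class of $K$. This class depends only on the radical class of $x$, and the resulting map $H/\rad \to K/\rad$ is an isomorphism.
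\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:test}, the relation $\Phi(X) \equiv \Phi(Y)$ implies $X \equiv Y$. The same holds for $\Phi^{-1}$, so $\Phi$ induces an isomorphism $\PP(H)/{\equiv} \to \PP(K)/{\equiv}$. We will prove that
\begin{equation}\label{eq:key}
\Phi(\{x\}) \equiv \{y\}, \qquad \text{for all } x \in H \text{ and } y \in \Phi(\{x\}).
\end{equation}
This shows that the elements of $\Phi(\{x\})$ lie in one radical class. Together with the same statement for $\Phi^{-1}$, it also shows that the induced isomorphism matches the $\equiv$-classes containing a singleton. The theorem then follows.

Put $X := \Phi(\{x\})$, and fix $y \in X$, $t \in \EE(K)$, and $a, b \in K$. If $taXbt = \{t\}$, then clearly $taybt = t$. Assume conversely that $taybt = t$; we must show that
\[
Y := taXbt \in \PP(tKt)
\]
equals $\{t\}$. The elements $a_0 := ta$ and $b_0 := bt$ are regular, because
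\[
a_0(yb_0)a_0 = ta_0 = a_0 \quad\text{and}\quad b_0(a_0y)b_0 = b_0t = b_0.
\]
So Theorem~\ref{thm:regular}, applied to $\Phi^{-1}$, provides $\alpha, \beta \in H$ with $\Phi^{-1}(\{a_0\}) \approx \{\alpha\}$ and $\Phi^{-1}(\{b_0\}) \approx \{\beta\}$.

Pick $e \in \Phi^{-1}(\{t\})$. By Proposition~\ref{prop:local}, the map $Z \mapsto e\Phi^{-1}(Z)e$ is an isomorphism $\PP(tKt) \to \PP(eHe)$. It sends $Y = a_0Xb_0$ to
\[
e\, \Phi^{-1}(\{a_0\})\, x\, \Phi^{-1}(\{b_0\})\, e = \{e \alpha x \beta e\}.
\]
Its inverse therefore sends a singleton to the set $Y$, which contains the identity $t$ of $tKt$. By Lemma~\ref{lem:unit}, we conclude that $Y = \{t\}$. This proves Eq.~\eqref{eq:key}.
\end{proof}

\begin{corollary}\label{cor:semisimple}
The class of all semisimple semigroups is strongly globally determined.
\end{corollary}

\begin{proof}
Semisimple semigroups are reductive, and their radical classes are singletons.
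\end{proof}

\begin{example}
Inverse semigroups are semisimple. Indeed, if $x$ and $y$ are in the same radical class, then taking $e = a = xx^{-1}$ and $b = x^{-1}$ in Definition~\ref{def:radical} gives $x = xx^{-1}yx^{-1}x$. Thus $x \le y$ in the natural partial order, and $x = y$ by symmetry.

Any semigroup of partial self-maps of a set that includes all the maps with a one-point domain is semisimple as well. If $x(i) = j$ while $y(i)$ is undefined or different from $j$, then $x$ and $y$ are separated by taking for $e = b$ the map $i \mapsto i$ and for $a$ the map $j \mapsto i$. Such semigroups are in general neither regular, nor cancellative, nor monoids, and every semigroup embeds in one of them.
\end{example}

\begin{example}
The radical cannot be removed from the first assertion of Theorem~\ref{thm:radical}. If $S$ is the two-element left-zero or right-zero semigroup, then every permutation of $\PP(S)$ is an automorphism. If $S = \{0, a\}$ with all products equal to $0$, then exchanging $\{a\}$ and $\{0, a\}$ is an automorphism. In all three cases, $S$ is a single radical class.
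\end{example}

\section{Kobayashi's problem modulo the radical: the finite case}\label{sec:finite}

For finite semigroups, a counting argument lifts the isomorphism of Theorem~\ref{thm:radical} to a bijection that retains much more of the multiplication. Throughout this section, $H$ is a finite semigroup, $K$ is any semigroup, and $\Phi \colon \PP(H) \to \PP(K)$ is an isomorphism. Note that $|K| = |H|$.

We call a set $A \subseteq H$ \evid{visible} if $\Phi[\PP(A)] = \PP(A')$ for some $A' \subseteq K$. The set $A'$ is then unique, and $|A'| = |A|$. Clearly $H$ is visible, and if $A$ and $B$ are visible, then so is $A \cap B$, with $(A \cap B)' = A' \cap B'$. Furthermore, let $A$ be visible and $U, V \in \PP(H)^1$, and extend $\Phi$ by $\Phi(1) := 1$. A non-empty set $X$ is contained in $\{x \in H : UxV \subseteq A\}$ if and only if $UXV \in \PP(A)$. Hence that set is visible, and
\begin{equation}\label{eq:residual}
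\{x \in H : UxV \subseteq A\}' = \{y \in K : \Phi(U)y\Phi(V) \subseteq A'\}.
\end{equation}

\begin{theorem}\label{thm:finite}
There is a bijection $f \colon H \to K$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item\label{it:visible} For every visible set $A$ and all $x_1, \ldots, x_n \in H$ with $n \ge 1$, we have $x_1 \cdots x_n \in A$ if and only if $f(x_1) \cdots f(x_n) \in f[A]$.
\item\label{it:lift} The map $f$ induces the isomorphism $H/\rad \to K/\rad$ of Theorem~\ref{thm:radical}.
\item\label{it:regular} If $r \in H$ is a product of regular elements, then
\[
x_1 \cdots x_n \approx r \quad\Longleftrightarrow\quad f(x_1) \cdots f(x_n) \approx f(r), \qquad \text{for all } x_1, \ldots, x_n \in H.
\]
If $H$ is reductive, the same holds with $\approx$ replaced by equality on both sides.
\end{enumerate}
\end{theorem}

\begin{proof}
Every intersection of visible sets $A$ has the same size as the intersection of the corresponding sets $A'$. By inclusion--exclusion, for each family $\mathcal A$ of visible sets, the number of $x \in H$ with $\{A : x \in A\} = \mathcal A$ equals the number of $y \in K$ with $\{A : y \in A'\} = \mathcal A$. So there is a bijection $f \colon H \to K$ such that $f[A] = A'$ for every visible $A$.

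For $Y, Z \in \PP(K)$, write $Y \sim Z$ if $Y$ and $Z$ are contained in the same sets $A'$. By Eq.~\eqref{eq:residual}, this is a congruence on $\PP(K)$. We have $\Phi(\{x\}) \sim \{f(x)\}$ for all $x \in H$, since either side is contained in $A'$ exactly when $x \in A$. Therefore
\[
\{f(x_1) \cdots f(x_n)\} \sim \Phi(\{x_1 \cdots x_n\}),
\]
which is \ref{it:visible}.

Let $t \in \EE(K)$. By Eq.~\eqref{eq:test} applied to $\Phi^{-1}$, the set $\{y \in K : tyt = t\}$ is of the form $A'$. As $\sim$ is a congruence, comparison with Eq.~\eqref{eq:equiv} shows that $Y \sim Z$ implies $Y \equiv Z$. Hence $\{f(x)\} \equiv \Phi(\{x\})$, and \ref{it:lift} follows from Eq.~\eqref{eq:key}.

Finally, let $r$ be a product of regular elements, and take $r' \in K$ with $\Phi(\{r\}) \approx \{r'\}$ by Theorem~\ref{thm:regular}. By Eq.~\eqref{eq:twin-set}, the twin class $A$ of $r$ is visible, and $A'$ is the twin class of $r'$. Since $f(r) \in A'$, the first part of \ref{it:regular} is a case of \ref{it:visible}. If $H$ is reductive, then $|A'| = |A| = 1$, which gives the second part.
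\end{proof}

\begin{corollary}\label{cor:invariants}
Two finite semigroups $H$ and $K$ with isomorphic power semigroups have the same Krohn--Rhodes complexity. Moreover, there is a bijection $f \colon H \to K$ such that $\pi \mapsto \pi \circ f$ maps the irreducible complex representations of $K$ bijectively onto those of $H$.
\end{corollary}

\begin{proof}
This follows from Theorem~\ref{thm:finite}\ref{it:lift} and Remark~\ref{rem:rhodes}.
\end{proof}

\begin{corollary}\label{cor:separated}
Let $H$ be a finite reductive semigroup. Assume that, for all distinct $x, y \in H$, there exist $a, b \in H^1$ such that $axb \ne ayb$ and at least one of these two elements is a product of regular elements. Then every semigroup $K$ with $\PP(K) \cong \PP(H)$ is isomorphic to $H$. This applies, in particular, to every finite semigroup with a faithful completely reducible complex representation.
\end{corollary}

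\begin{proof}
Let $f$ be as in Theorem~\ref{thm:finite}. Given $x_1, x_2 \in H$, put $x := x_1x_2$ and $y := f^{-1}(f(x_1)f(x_2))$. With the convention $f(1) := 1$, we have $f(a)f(x_1)f(x_2)f(b) = f(a)f(y)f(b)$ for all $a, b \in H^1$. By Theorem~\ref{thm:finite}\ref{it:regular}, it follows that $axb = r$ if and only if $ayb = r$, for every product $r$ of regular elements. So $x = y$, and $f$ is an isomorphism.

A finite semigroup with a faithful completely reducible complex representation is semisimple by Remark~\ref{rem:rhodes}, and hence satisfies the hypotheses by Definition~\ref{def:radical}.
\end{proof}

\section{Semigroups with a one-sided identity}\label{sec:counter}

In view of Theorem~\ref{thm:DL} and Corollary~\ref{cor:local}, one might expect a one-sided identity to be enough for Problem~\ref{prob:TS}. We show that it is not, even for finite semigroups.

The construction of \cite{LTW-fin} encodes a group action in a nilpotent semigroup whose power semigroup only detects the induced action on subsets. We use a variant of that table and adjoin a right identity. The sets containing the new element impose a second condition, which we meet by pairing a family of permutations with the family of their inverses. Both conditions can be satisfied at once thanks to the classical duality between the points and the lines of the Fano plane.

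Let $\mathbb F_8 = \mathbb F_2(\omega)$ with $\omega^3 = \omega + 1$, and let $\Tr \colon \mathbb F_8 \to \mathbb F_2$ be the trace; its non-zero roots are $\omega$, $\omega^2$, and $\omega^4$. Put $\Omega := \mathbb F_8 \setminus \{0\}$ and
\[
\sigma_1(x) := x, \qquad \sigma_2(x) := \omega x, \qquad \sigma_3(x) := x + \Tr(\omega x)\,\omega.
\]
These maps are $\mathbb F_2$-linear and invertible ($\sigma_3$ is an involution), so they permute $\Omega$.

\begin{lemma}\label{lem:fano}
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item\label{it:fano1} There is a permutation $\varphi$ of the power set of $\Omega$ such that $\varphi(\emptyset) = \emptyset$ and $\varphi(\sigma_i[N]) = \sigma_i^{-1}[\varphi(N)]$ for all $N \subseteq \Omega$ and all $i$.
\item\label{it:fano2} There is no permutation $\pi$ of $\Omega$ such that $\pi\sigma_i = \sigma_i^{-1}\pi$ for all $i$.
\end{enumerate}
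\end{lemma}

\begin{proof}
\ref{it:fano1} Let $G$ be the group of $\mathbb F_2$-linear automorphisms of $\mathbb F_8$, and denote by $g^*$ the adjoint of $g \in G$ for the non-degenerate form $(x, y) \mapsto \Tr(xy)$. Each $\sigma_i$ is self-adjoint. Let $G$ act on $\Omega$ in two ways, through $g$ and through $(g^*)^{-1}$. Since $g - 1$ and $g^* - 1$ have the same rank, every $g \in G$ has equally many fixed points in the two actions. By the orbit-counting lemma, every subgroup of $G$ has equally many orbits in the two actions, and hence fixes equally many subsets of $\Omega$.

By Burnside's theorem \cite[Chapter~XII]{Bur}, two finite $G$-sets are isomorphic if each subgroup has the same number of fixed points in both. So the two induced actions on the power set of $\Omega$ are isomorphic. Composing an isomorphism with a transposition of two $G$-fixed sets if necessary, we may assume that it fixes $\emptyset$.

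\ref{it:fano2} The condition for $i = 2$ forces $\pi(\omega^j) = \omega^{k - j}$ for some $k$. The condition for $i = 3$ implies that $\pi$ permutes the fixed points $\omega^0, \omega^1, \omega^3$ of $\sigma_3$. Adding exponents yields $3k - 4 \equiv 4 \pmod 7$, that is, $k \equiv 5 \pmod 7$. But then $\pi(\omega^0) = \omega^5$ is not fixed by $\sigma_3$.
\end{proof}

Choose disjoint sets $P_1, Q_1, P_2, Q_2, P_3, Q_3$ of sizes $1, 2, \ldots, 6$, and let $R$ be their union. With new symbols, put
\[
C := \{a_x, b_x : x \in \Omega\}, \qquad D_i := \{c_{i,x}, u_{i,x}, v_{i,x} : x \in \Omega\}, \qquad D := D_1 \cup D_2 \cup D_3.
\]
The set $S := \{0, 1\} \cup C \cup R \cup D$ has $2 + 14 + 21 + 63 = 100$ elements. For $\varepsilon = \pm 1$, we define a multiplication $\cdot_\varepsilon$ on $S$ by setting $s \cdot_\varepsilon 1 := s$ for $s \in S$, $1 \cdot_\varepsilon s := s$ for $s \in C$,
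\[
\begin{array}{c|cc}
\cdot_\varepsilon & a_x & b_x \\ \hline
p \in P_i & c_{i,x} & v_{i,x} \\
q \in Q_i & u_{i,x} & c_{i,\sigma_i^\varepsilon(x)}
\end{array}
\]
and letting all other products be $0$. The subset $\{0, 1\} \cup C$ is a monoid acting on $S$ from the right, and this action preserves $R \cup D \cup \{0\}$. A triple product whose second or third factor lies in $R \cup D$ is thus $0$ in either bracketing, and the operation is associative. We denote the two resulting semigroups by $S_+$ and $S_-$.

\begin{theorem}\label{thm:counter}
The semigroups $S_+$ and $S_-$ have a right identity and are not isomorphic, but $\PP(S_+) \cong \PP(S_-)$.
\end{theorem}

\begin{proof}
An isomorphism $S_+ \to S_-$ would fix the only two idempotents, $0$ and $1$. It would preserve $C = \{s \ne 0, 1 : 1s = s\}$ and $R = \{s \ne 1 : sC \ne \{0\}\}$. It would also preserve each $P_i$ and each $Q_i$, since these are the classes of elements of $R$ with the same products with $C$, and their sizes are distinct. The $a_x$ are the elements $s \in C$ with $P_1s \subseteq Q_1C$. Hence there would be permutations $\pi, \pi'$ of $\Omega$ with $a_x \mapsto a_{\pi(x)}$ and $b_x \mapsto b_{\pi'(x)}$. Now, $P_i \cdot_\varepsilon a_x = Q_i \cdot_\varepsilon b_y$ if and only if $x = \sigma_i^\varepsilon(y)$. We would thus have $\pi\sigma_i = \sigma_i^{-1}\pi'$ for all $i$. Taking $i = 1$ gives $\pi = \pi'$, contrary to Lemma~\ref{lem:fano}\ref{it:fano2}.

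We construct an isomorphism of the power semigroups from two families of bijections. Below, products with the empty set are empty.

\smallskip
\noindent\textsc{Step 1.} Let $\iota$ be the permutation of $C$ that exchanges $a_x$ and $b_x$ for each $x$. For a non-empty $Y \subseteq R$, define a permutation $\eta_Y$ of $D$ as follows. It is the identity on $D_i$ if $Y$ misses $P_i \cup Q_i$, and otherwise it is given on $D_i$ by
\[
\begin{array}{l|ccc}
 & c_{i,x} & u_{i,x} & v_{i,x} \\ \hline
Y \text{ meets } P_i \text{ but not } Q_i & v_{i,x} & u_{i,x} & c_{i,x} \\
Y \text{ meets } Q_i \text{ but not } P_i & u_{i,\sigma_i^{-1}(x)} & c_{i,\sigma_i^{-1}(x)} & v_{i,x} \\
Y \text{ meets both} & c_{i,\sigma_i^{-1}(x)} & v_{i,x} & u_{i,x}
\end{array}
\]
We claim that
\begin{equation}\label{eq:eta}
\eta_Y[Y \cdot_+ U] = Y \cdot_- \iota[U], \qquad \text{for all } U \subseteq C.
\end{equation}
It suffices to check this inside each $D_i$, for $U = \{a_x\}$ and $U = \{b_x\}$, and this is read off from the two tables. For instance, in the last row, $\{c_{i,x}, u_{i,x}\}$ is sent to $\{c_{i,\sigma_i^{-1}(x)}, v_{i,x}\}$, and $\{c_{i,\sigma_i(x)}, v_{i,x}\}$ is sent to $\{c_{i,x}, u_{i,x}\}$.

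\smallskip
\noindent\textsc{Step 2.} This step follows \cite{LTW-fin}. Let $\varphi$ be as in Lemma~\ref{lem:fano}\ref{it:fano1}. We identify a subset of $C$ with the pair $(M, N)$ of the index sets of its $a$'s and $b$'s. Similarly, we identify a subset of $D_i$ with the triple $(L, M, N)$ of the index sets of its $c$'s, $u$'s, and $v$'s. For all $i$ and all $M, N \subseteq \Omega$, choose a permutation $\tau_{i,M,N}$ of the power set of $\Omega$ such that
\[
\tau_{i,M,N}(M \cup \sigma_i[N]) = \varphi(M) \cup \sigma_i^{-1}[\varphi(N)].
\]
When $M$ or $N$ is empty, we can and do take $\tau_{i,M,N} = \varphi$. Define a permutation $\chi$ of the subsets of $C$, and a permutation $\psi$ of the subsets of $D$ acting separately on each $D_i$, by
\[
\chi(M, N) := (\varphi(M), \varphi(N)), \qquad \psi(L, M, N) := (\tau_{i,M,N}(L), \varphi(M), \varphi(N)).
\]
Both fix the empty set. For $Y \subseteq R$ and $U = (M, N)$, the part of $Y \cdot_\varepsilon U$ in $D_i$ is
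\[
(\emptyset, \emptyset, \emptyset), \qquad (M, \emptyset, N), \qquad (\sigma_i^\varepsilon[N], M, \emptyset), \qquad\text{or}\qquad (M \cup \sigma_i^\varepsilon[N], M, N),
\]
according as $Y$ meets neither of $P_i$ and $Q_i$, only $P_i$, only $Q_i$, or both. Therefore
\begin{equation}\label{eq:psi}
\psi(Y \cdot_+ U) = Y \cdot_- \chi(U), \qquad \text{for all } Y \subseteq R \text{ and } U \subseteq C.
\end{equation}

\smallskip
\noindent\textsc{Step 3.} Given $W \in \PP(S)$, put $U := W \cap C$, $Y := W \cap R$, and $Z := W \cap D$. Let $\Phi(W)$ agree with $W$ on $\{0, 1\} \cup R$, and set
\[
\Phi(W) \cap C := \begin{cases} \iota[U] & \text{if } 1 \in W, \\ \chi(U) & \text{if } 1 \notin W, \end{cases}
\qquad
\Phi(W) \cap D := \begin{cases} \eta_Y[Z] & \text{if } Y \ne \emptyset, \\ \psi(Z) & \text{if } Y = \emptyset. \end{cases}
\]
Then $\Phi$ is a permutation of $\PP(S)$, and $\Phi(W)$ meets the same sets among $\{0\}$, $\{1\}$, $C$, $R$, $D$ as $W$ does. Let $W' \in \PP(S)$ have parts $U'$, $Y'$, $Z'$. We compare $\Phi(W \cdot_+ W')$ with $\Phi(W) \cdot_- \Phi(W')$.

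In either semigroup, whether $0$ or $1$ belongs to the product of $W$ and $W'$ depends only on which of the five sets they meet. The $R$-part of the product is $Y$ if $1 \in W'$, and is empty otherwise. So the two sides agree on $\{0, 1\} \cup R$.

The $C$-part of both sides is $\iota[U \cup U']$ if $1 \in W \cap W'$; it is $\chi(U')$ if $1 \in W \setminus W'$; it is $\chi(U)$ if $1 \in W' \setminus W$; and it is empty otherwise.

It remains to consider the $D$-parts. If $1 \in W'$ and $Y \ne \emptyset$, they are $\eta_Y[Z \cup (Y \cdot_+ U')]$ and $\eta_Y[Z] \cup (Y \cdot_- \iota[U'])$, which are equal by Eq.~\eqref{eq:eta}. If $1 \in W'$ and $Y = \emptyset$, both are $\psi(Z)$. If $1 \notin W'$, they are $\psi(Y \cdot_+ U')$ and $Y \cdot_- \chi(U')$, which are equal by Eq.~\eqref{eq:psi}. Thus $\Phi$ is an isomorphism $\PP(S_+) \to \PP(S_-)$.
\end{proof}

Because of the right identity, $S_+$ and $S_-$ satisfy $S^2 = S$ and have pairwise distinct rows in their Cayley tables. So neither of these conditions, both of which fail in the earlier nilpotent counterexample, restores Tamura's statement. Our semigroups are not reductive, however, and we do not know whether all finite reductive semigroups are globally determined. We also leave open whether Theorem~\ref{thm:radical} holds for infinite semigroups that are not almost reductive.

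\end{document}
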